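\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\xx}{\mathbf x}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}
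\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques}{Question}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Countable and finite Cohen--Macaulay type]{Rings of Countable Cohen--Macaulay Type Have Finite Type on the Punctured Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a Cohen--Macaulay local ring of countable CM type, which is complete or has uncountable residue field, has finite CM type at every nonmaximal prime. For complete rings with countable residue field the converse also holds. The main step answers a question of Huneke and Leuschke: a complete isolated singularity of countable CM type with uncountable residue field has finite CM type. The characteristic may be mixed and the residue field imperfect.
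\end{abstract}

\maketitle

Let $(R,\m,k)$ be a Cohen--Macaulay (CM) local ring of dimension $d$. It has {\it finite} or {\it countable CM type} if its indecomposable maximal Cohen--Macaulay (MCM) modules fall into finitely or countably many isomorphism classes. We refer to \cite{LW} and \cite{Yo} for the general theory, including Auslander--Reiten (AR) sequences.

Finite CM type forces an isolated singularity \cite{HL02}. For countable type, Schreyer \cite{Sch} conjectured that the singular locus has dimension at most one. Huneke and Leuschke \cite{HL03} proved this for excellent rings which are complete or have uncountable residue field, and Takahashi \cite[Theorem 2.4]{T07} removed excellence. These results do not say which singularities occur along the singular curves. Huneke and Leuschke showed that they have countable type when $R$ has a canonical module, observed that they have finite type in the known examples, and asked the following.

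\begin{ques}[\cite{HL03}]
Must a complete CM local ring of countable CM type with an isolated singularity have finite CM type?
\end{ques}

Here $k$ has to be uncountable, as Theorem~\ref{converse} will show. The answer was known to be positive in dimension one \cite{KW}, and for hypersurfaces over algebraically closed fields of characteristic not two \cite{BGS}. Stone \cite{St} settled several graded cases. Kobayashi, Lyle and Takahashi \cite{KLT} obtained finite type on the punctured spectrum under another hypothesis, namely that only finitely many indecomposable MCM modules fail to be locally free there.

We answer the question for every uncountable residue field (Theorem~\ref{isolated}). From this we deduce that if $R$ has countable CM type, and is complete or has uncountable residue field, then {\it $R_\p$ has finite CM type for all $\p\neq\m$} (Theorem~\ref{mainthm}). Since finite type implies an isolated singularity, this strengthens the bound on the singular locus. Nothing more can be said under these hypotheses: when $R$ is complete and $k$ is countable, the conclusion characterizes countable CM type (Theorem~\ref{converse}).

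Modules are finitely generated. We write $\Omega$ for the minimal syzygy, $\ell$ for length, $\mu$ for the number of generators, and $M^*=\Hom_R(M,R)$. Underlined Hom and End are taken modulo maps that factor through free modules.

\bigskip
\section{Finite type on the punctured spectrum}
\medskip

The following notion of general element is adapted from Huneke and Vraciu \cite[Section 3]{HV}.

\begin{defn}
Let $\fa(M)$ be the annihilator of $\sEnd(M)$, or equivalently of $\Ext^{>0}_R(M,-)$. We say that $I$ {\rm stably kills} $M$ if $I\subseteq\fa(M)$. A nonzerodivisor $x\in I$ is {\rm general in} $I$ if $I$ stably kills every MCM module that $x$ stably kills.
\end{defn}

\begin{lemma}\label{general}
Suppose that $R$ has countable CM type, $k$ is uncountable, and $I$ is a proper ideal containing a nonzerodivisor. Then $I$ has a general element $x$, whose class may be chosen outside any proper closed subset of $I/\m I$. Moreover:
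\begin{enumerate}
\item if $xN=0$ and $\Omega^jN$ is MCM, then $I$ stably kills $\Omega^jN$;
\item $I\Ext^1_R(M,N)=x\Ext^1_R(M,N)$ for $M$ MCM and any $N$;
\item if $M$ is MCM, then $I$ stably kills the $R/xR$-module $M/xM$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many ideals $\fa(M)$ with $M$ MCM. Each one not containing $I$ excludes a proper subspace of $I/\m I$, as does each associated prime of $R$. This gives the existence of $x$. For (1), note that $x$ kills $\Ext_R^{j+1}(N,-)$. For (2), the cokernel of $x$ on $\Ext^1_R(M,N)$ embeds in $\Ext^1_R(\Omega(M/xM),N)$, so (1) applies. For (3), use (2) and the equality $\Ext^1_{R/xR}(M/xM,N)=\Ext^1_R(M,N)$ for $xN=0$.
\end{proof}

We use two known facts repeatedly. A module over a local ring has only finitely many direct summands up to isomorphism (see \cite[Section 2]{HL03}). If $M$ is MCM and $\xx$ is a system of parameters in $\fa(M)$, then by \cite[Proposition 2.2]{T10}
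\begin{equation}\label{summand}
M\text{ is a direct summand of }\Omega^d(M/\xx M).
\end{equation}
Such an $\xx$ exists whenever $M$ is locally free on the punctured spectrum.

The next theorem is proved in Sections 2--4.

\begin{thm}\label{isolated}
Let $R$ be a CM local ring with uncountable residue field whose completion has at most an isolated singularity. If $R$ has countable CM type, then it has finite CM type.
\end{thm}

\begin{thm}\label{mainthm}
Let $(R,\m,k)$ be a CM local ring of countable CM type. Suppose that $R$ is complete or that $k$ is uncountable. Then $R_\p$ has finite CM type for every prime $\p\neq\m$.
\end{thm}

\begin{proof}
By \cite[Theorem 2.4]{T07}, $R_\p$ is regular if $\dim R/\p\geq2$. So let $\dim R/\p=1$. Then $R_\p$ has at most an isolated singularity, and its residue field is uncountable. We check the other hypotheses of Theorem~\ref{isolated}.

By \eqref{summand}, every MCM $R_\p$-module is a summand of the $(d-1)$st syzygy of an $R_\p$-module of finite length. The latter has the form $L_\p$, where $L$ is an $R$-module whose only associated prime is $\p$. As $\Omega^{d-1}_RL$ is MCM, $R_\p$ has countable CM type.

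Let $T$ be the completion of $R_\p$. If $R$ is complete, then $R_\p$ is excellent, so $T$ has at most an isolated singularity. Suppose instead that $k$ is uncountable. Let $M$ be an MCM $R$-module, let $N$ be any $R$-module, and let $H$ be the image of $\Ext^1_R(M,N)$ in its localization at $\p$. Choose $x\notin\p$ general in $\p+\m^n$. By Lemma~\ref{general}(2),
$$\ell\bigl(H/(\p+\m^n)H\bigr)=\ell(H/xH)=\ell(H_\p)\,\ell\bigl(R/(\p+xR)\bigr)\geq\ell(H_\p)\,\ell\bigl(R/(\p+\m^n)\bigr).$$
Dividing by $n$ and letting $n$ grow gives $\ell(H_\p/\p H_\p)\geq\ell(H_\p)$, so $\p H_\p=0$. Thus $\p$ stably kills the $d$th syzygy of every $R_\p$-module. In particular $\p$ kills $\Tor^T_{d+1}(L,-)$ for $L$ of finite length. For any $T$-modules $L,L'$ we have $\Tor^T_{d+1}(L,L')=\varprojlim\Tor^T_{d+1}(L/\p^nL,L')$, so $\p$ kills this module too. Taking $L=L'=T/\q$ shows that $T_\q$ is regular for every nonmaximal prime $\q$.
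\end{proof}

\begin{thm}\label{converse}
A complete CM local ring $R$ with countable residue field has countable CM type if and only if $R_\p$ has finite CM type for every $\p\neq\m$.
\end{thm}

\begin{proof}
We need only prove sufficiency. The singular locus is closed, and has dimension at most one by \cite{HL02}, so it is finite. Each MCM $R_\p$-module is a summand of a localized MCM $R$-module, by MCM approximation (see the proof of \cite[Theorem 2.1]{HL03}). Hence there is an MCM module $G$, having $R$ as a summand, such that $M_\p$ is a summand of a power of $G_\p$ for all MCM $M$ and all $\p\neq\m$. The $\End(G)$-module $\Hom(G,M)$ determines $M$, and is locally projective away from $\m$.

It is therefore enough to show that a module-finite algebra $\Gamma$ over a complete local ring $R$ with countable residue field has only countably many modules $N$ which are locally projective away from $\m$. We induct on $\dim R$. In dimension zero $\Gamma$ is countable. Otherwise fix $x\in\m$ outside the nonmaximal associated primes of $R$ and $\Gamma$, and put $N'=N/H^0_\m(N)$. Then $x$ is regular on $N'$, and some $x^n$ kills $\Ext^1_\Gamma(N',-)$. So $N'$ is a summand of a syzygy of $N'/x^nN'$. Induction, applied to the algebras $\Gamma/x^n\Gamma$, leaves countably many choices for $N'$. There are also countably many choices for $H^0_\m(N)$, and the group $\Ext^1_\Gamma(N',H^0_\m(N))$ is countable.
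\end{proof}

In particular, every complete CM isolated singularity with countable residue field has countable CM type. So uncountability cannot be omitted from Theorem~\ref{isolated}.

\bigskip
\section{Minimal multiplicity}
\medskip

We begin the proof of Theorem~\ref{isolated}. Let $\widetilde R$ be the completion of the strict Henselization of $\widehat R$. It has at most an isolated singularity, since $\widehat R\to\widetilde R$ is regular. A finite length $\widetilde R$-module is extended from a module $L$ over a finite \'etale extension of some $R/\m^n$, and by separability it is a summand of $\widetilde R\otimes_RL$. By \eqref{summand}, every MCM $\widetilde R$-module is then a summand of an extended MCM module. So $\widetilde R$ has countable CM type. Finite CM type descends from $\widetilde R$ to $R$ \cite[Theorem 10.1]{LW}, so we may replace $R$ by $\widetilde R$.

If $d=0$ and $\m$ is not principal, there are uncountably many cyclic modules. If $d=0$ and $\m$ is principal, the type is finite. For $d=1$, a reduced complete ring of infinite CM type with infinite residue field $k$ has at least $|k|$ indecomposable MCM modules (\cite{KW}; see also \cite[Chapter 4]{LW}). We may therefore make the following assumption for the rest of the paper.

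\smallskip
{\it $R$ is a complete nonregular CM isolated singularity of dimension $d\geq2$ and of countable CM type, and $k$ is uncountable and separably closed.}
\smallskip

Thus $R$ is a normal domain. Write $e$ for its multiplicity, $\omega$ for its canonical module, $M^\vee=\Hom_R(M,\omega)$, and $\tau$ for the AR translation. The conclusion of the next result was obtained by Eisenbud and Herzog \cite{EH} for graded rings of finite type.

\begin{prop}\label{minmult}
The ring $R$ has minimal multiplicity.
\end{prop}

\begin{proof}
Let $Y$ be the blowup of $\m$, with exceptional divisor $E$, and put $c=d-1$. Choose $x_1,\ldots,x_c\in\m$, with $x_1$ general in $\m$, whose hyperplanes meet $E$ in a finite set of CM points. Choose $y\in\m$ whose hyperplane misses these points. Then $(x_1,\dots,x_c,y)$ is a reduction of $\m$.

Put $A=R[\m/y]$, $z_i=x_i/y$ and $B=A/(z_1,\ldots,z_c)$. The ring $B$ is finite over $R$, and at its maximal ideals $y,z_1,\dots,z_c$ is an $A$-regular sequence. So the Koszul complex $K(z;A)$ resolves $B$, the element $y$ is regular on $B$, and $B$ is a birational extension of $R_1=R/(x_1,\ldots,x_c)$ with $\m B=yB$.

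Let $(F,\partial)$ be the minimal $R$-free resolution of $B$, and let $\psi\colon K(x;R)\to F$ lift the inclusion $R_1\subseteq B$. Since $\partial$ has entries in $\m\subseteq yA$, there is a complex $F'=(F\otimes_RA,\partial/y)$ of free $A$-modules, augmented to $B$. The map $\psi\otimes A$ is a chain map $K(z;A)\to F'$. There is also a chain map $\varphi\colon F'\to K(z;A)$ lifting $\id_B$, and $\varphi\psi$ is homotopic to the identity. Put $M=\Omega^cB$, and let $v\in M$ be the image of $\psi_c(1)$. Then $\varphi_c$ induces an $R$-linear map $\varphi\colon M\to B$ with $\varphi(v)=1$.

The module $M$ is MCM, so $y\cdot\id_M=\sum f_j(-)v_j$ with $f_j\in M^*$ and $v_j\in M$, by Lemma~\ref{general}(1). Now $B=\Tor_c^R(B,R_1)$ is a submodule of $M\otimes R_1$, and $1\in B$ is the class of $v$. Hence the class of $f_j(v)$ lies in the conductor $(R_1:B)$, and so does $y=\sum f_j(v)\varphi(v_j)$. It follows that $\m R_1=yB$, whence $\m^2\subseteq(x_1,\ldots,x_c,y)$.
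\end{proof}

We will recognize finite type by the following standard criterion.

\begin{lemma}\label{closed}
Suppose that a finite set of indecomposable MCM modules contains $R$, and contains the target of each irreducible map whose source it contains. Then it contains every indecomposable MCM module.
\end{lemma}

\begin{proof}
Let $T$ be the sum of the given modules. If $M$ is another indecomposable, factoring through left almost split maps gives $\Hom(T,M)=\Hom(T,M)\rad\End(T)$. So $\Hom(T,M)=0$, which is absurd.
\end{proof}

\bigskip
\section{Surfaces and Gorenstein rings}
\medskip

In these two cases we show that infinite type produces a tube in the AR quiver, and that a tube is incompatible with countability. Tubes for periodic modules go back to \cite{HPR} and \cite{Di}. The passage from a tube to a module over a power series ring follows Krause's construction of generic modules \cite{Kr}.

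Some $\m$-primary ideal kills $\Ext_R^{d+1}(-,-)$, by \cite[Corollary 2.6]{Ki} (see also \cite{DLT}). The ideal $\fa(\omega)$ contains a power of $\m$, and each MCM module $M$ lies in an exact sequence $0\to M\to\omega^{\oplus a}\to M'\to0$ with $M'$ MCM. Dimension shifting therefore gives a system of parameters $\xx$ which stably kills all MCM modules. We fix one.

Let $R'$ be the completion of $R[[t]]_{\m R[[t]]}$. It is flat over $R$, with maximal ideal $\m R'$, and its residue field $k'=k((t))$ is separable over $k$.

\begin{lemma}\label{discrete}
{\rm(1)} There are only finitely many MCM $R$-modules of each rank.

{\rm(2)} If $L$ is an $R'$-module of finite length, then $\Omega^d_{R'}L$ is, up to free summands, extended from an MCM $R$-module.
\end{lemma}

\begin{proof}
We use the following fact. If $W$ is an integral $k$-variety with separable function field, then $W(k)$ is not contained in a countable union of proper closed subsets. Indeed, an open subset of $W$ is \'etale over an affine space, and $k$ is uncountable and separably closed.

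Put $G=\Omega^dk$, and let $X$ be MCM. Then $V=\Ext^1_R(G,X)$ is a finite-dimensional $k$-vector space. For $\xi\in V$ let $P_\xi$ be the middle term. For a module $Z$ let $\delta_\xi(Z)$ be the length of the image of $\Hom(X,Z)\to\Ext^1(G,Z)$. This is the rank of a matrix over $k$ depending linearly on $\xi$.

For an indecomposable MCM module $N$, let $0\to T\to\Theta\to N$ be its AR sequence, or $0\to0\to\m\to R$ if $N=R$. Let $s_N(P)$ be the length of the cokernel of $\Hom(P,\Theta)\to\Hom(P,N)$. For $P$ MCM, this is the multiplicity of $N$ as a summand of $P$, times $\ell(\End N/\rad\End N)$. Comparing Euler characteristics gives
\begin{equation}\label{mult}
s_N(P_\xi)=s_N(X)+s_N(G)-\delta_\xi(N)+\delta_\xi(\Theta)-\delta_\xi(T).
\end{equation}

(1) All $P_\xi$ have the same rank, so by \eqref{mult} their isomorphism classes partition $V$ into countably many constructible sets. Suppose there are infinitely many, and take a minimal closed subset of $V$ meeting infinitely many of them. It is irreducible, and each class is nowhere dense in it. The corresponding variety has dense rational points, so its function field is separable. This contradicts the fact above. By the horseshoe lemma and induction on $n$, only finitely many modules are of the form $\Omega^dL$ with $\ell(L)=n$. Now apply \eqref{summand}.

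(2) By induction on $\ell(L)$, it suffices to show that the middle term $P'$ of any class $\xi\in V\otimes_kk'=\Ext^1_{R'}(G\otimes R',X\otimes R')$ is extended. Apply the fact above to the closure of the point $\xi$. We get $\xi_0\in V$ with $\delta_{\xi_0}(Z)=\delta_\xi(Z\otimes R')$ for all of the countably many modules $Z=N,\Theta,T$.

The ring $\End N/\rad\End N$ is a purely inseparable field extension of $k$, so it remains a field after tensoring with $k'$. Thus $N\otimes R'$ is indecomposable, and the radical of its endomorphism ring is extended. The extended AR sequence is nonsplit and killed by this radical, so it is again an AR sequence. By \eqref{mult}, $N\otimes R'$ occurs in $P'$ as often as $N$ occurs in $P_{\xi_0}$. Comparing ranks gives $P'\cong P_{\xi_0}\otimes R'$.
\end{proof}

\begin{lemma}\label{ladder}
Let $M_1,M_2,\ldots$ be MCM modules, with maps $\iota\colon M_l\to M_{l+1}$ and $\pi\colon M_{l+1}\to M_l$ such that
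$$0\longrightarrow M_l\xrightarrow{\ \binom{\iota}{\pi}\ }M_{l+1}\oplus M_{l-1}\xrightarrow{(\pi,\,-\iota)}M_l\longrightarrow0$$
is exact for all $l\geq2$. Then the indecomposable summands of the $M_l$ have bounded rank.
\end{lemma}

\begin{proof}
Put $\overline M_l=M_l/\xx M_l$. The sequences remain exact modulo $\xx$, so they give squares which are both pullbacks and pushouts. Let $L$ be the inverse limit of the $\overline M_l$ along $\pi$, and let $t$ act on $L$ through $\iota$. Pasting squares, and using that inverse limits of finite length modules are exact, we get $L/t^jL\cong\overline M_{j+1}/\iota^j\overline M_1$. Let $L_0$ be the $t$-adic completion of $L$, modulo its $t$-torsion. This is a finitely generated module over $(R/\xx R)[[t]]$. There are surjections $\overline M_{j+1}\to L_0/t^jL_0$ whose kernels $Z_j$ have bounded length.

By Lemma~\ref{discrete}(2), there are a $d$th syzygy $X$ of $L_0$ over $R[[t]]$ and an MCM $R$-module $P$ with $X\otimes R'\cong P\otimes R'$. Then $X$ and $P[[t]]$ are already isomorphic at the prime $\m R[[t]]$. So there are maps $P[[t]]\to X\to P[[t]]$ whose composite is multiplication by some $s\notin\m R[[t]]$. Let $c$ be the order in $t$ of $s$ modulo $\m$. Multiplication by $s$ on $R[t]/(t^j)$ has rank $j-c$ modulo $\m$, so $P^{\oplus(j-c)}$ is a summand of the $R$-module $X/t^jX$. The latter has rank $j\cdot\rank P$, and is a $d$th syzygy of $L_0/t^jL_0$ over $R$.

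The horseshoe lemma gives exact sequences
$$0\to\Omega^dZ_j\to P_j\to X/t^jX\to0,$$
where $P_j$ is a $d$th syzygy of $\overline M_{j+1}$. The modules $\Omega^dZ_j$ have bounded rank, so the lengths of $\Ext^1(P,\Omega^dZ_j)$ are bounded by some $b$. Over $P^{\oplus(j-c)}$ the extension is given by $j-c$ elements of this module, and after a change of basis all but $b$ of them vanish. Thus $P^{\oplus(j-c-b)}$ is a summand of $P_j$, with complement of bounded rank. By \eqref{summand}, $M_{j+1}$ is also a summand of $P_j$. The Krull--Schmidt theorem finishes the proof.
\end{proof}

\begin{prop}\label{periodic}
If $d=2$ or $R$ is Gorenstein, then $R$ has finite CM type.
\end{prop}

\begin{proof}
If $d=2$, we work in the category of MCM modules. Here $\tau M=(M\otimes\omega)^{**}$, and the fundamental sequence $0\to\omega\to\Theta\to R\to k\to0$ supplies an almost split complex ending at $R$ (\cite{Au}, \cite[Chapter 11]{Yo}). The class group is finite by Lemma~\ref{discrete}(1), so $\tau^q=1$ on objects for some $q$. If $d>2$, then $R$ is a hypersurface by Proposition~\ref{minmult}. In this case we work in the stable category, with its AR triangles, where $\tau=\Omega^{2-d}$ and we may take $q=2$. In both cases we call the almost split complexes {\it meshes}.

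Suppose the type is infinite. By Lemma~\ref{closed}, the stable translation quiver just described has an infinite component, which contains $R$ when $d=2$. The function $f(M)=\sum_{i=1}^q\rank\tau^iM$ is subadditive on this component, and unbounded by Lemma~\ref{discrete}(1). By the theorem of Happel, Preiser and Ringel \cite{HPR}, the tree class is $A_\infty$. (The tree is built from sectional paths, so loops in the quiver do no harm.) Thus there are indecomposables $X_{i,l}$, for $i\in\mathbb Z/q$ and $l\geq1$, with meshes
$$X_{i,l}\xrightarrow{\ \binom{\iota}{\pi}\ }X_{i,l+1}\oplus X_{i+1,l-1}\xrightarrow{(\pi,\,-\iota)}X_{i+1,l},\qquad X_{i,0}=0.$$
The value $f(X_{i,l})$ depends only on $l$, and strictly increases with $l$.

We claim that the maps can be chosen so that each $\iota$ and each $\pi$ is the same in the two meshes where it appears. Suppose this has been done for the meshes below level $l$. Complete the irreducible map $-\iota\colon X_{i+1,l-1}\to X_{i+1,l}$ to a right almost split map. The resulting mesh has a component $\pi'\colon X_{i,l}\to X_{i+1,l-1}$. For $j<l$, every map $X_{i,l}\to X_{i+1,j}$ factors through $\pi\colon X_{i,j+1}\to X_{i+1,j}$. Indeed, it is not an isomorphism, so it has the form $\pi a+\iota b$; by induction on $j$ we have $b=\pi b'$; and $\iota\pi=\pi\iota$. Hence $\pi'=\pi\gamma$, where $\gamma$ is an automorphism because $\pi'$ is irreducible. Composing the first map of the mesh with $\gamma^{-1}$ proves the claim.

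If $d=2$, then $f$ is additive, so $f(X_{i,l})=lf(X_{i,1})$ and $R$ lies on level $1$. The meshes on levels $l\geq2$ are then short exact sequences.

If $d>2$, we arrange the same thing during the induction, allowing the $X_{i,l}$ to have free summands. We construct exact sequences
$$\eta_l\colon\quad0\to X_{i,1}\to X_{i,l+1}\xrightarrow{\pi}X_{i+1,l}\to0$$
such that $\eta_{l-1}$ is the pullback of $\eta_l$ along $\iota$, starting with an AR sequence $\eta_1$. The stable mesh on level $l$ is a homotopy cartesian square. By \cite[Lemma 1.4.4]{Ne}, the new map $\pi$ therefore lies in a triangle whose class $\eta_l$ pulls back to $\eta_{l-1}$. Represent $\eta_l$ by an exact sequence, and take its middle term as $X_{i,l+1}$. The pullback diagram defines $\iota\colon X_{i,l}\to X_{i,l+1}$. The resulting square is a short exact sequence. Its second map is stably the chosen right almost split map, so it is a mesh.

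In both cases the modules $M_l=\bigoplus_iX_{i,l}$ contradict Lemma~\ref{ladder}.
\end{proof}

\bigskip
\section{Non-Gorenstein rings of dimension at least three}
\medskip

Assume now that $d\geq3$ and $R$ is not Gorenstein. By Proposition~\ref{minmult}, $e\geq3$, the embedding dimension is $d+e-1$, and $r=\mu(\omega)=e-1$. We will find that $d=3$, and that $R$ has the same indecomposables as the cone over the cubic scroll or over the Veronese surface. Those two cones were shown to have finite type by Auslander and Reiten \cite{AR}.

Write $\omega^{(n)}$ for the reflexive powers of $\omega$, put $\omega^{-1}=\omega^*$, and let $\tr\omega=\omega\,\omega^{-1}\subseteq\m$ be the trace ideal. Put $K=\Omega\omega$. There is an exact sequence
$$0\to R\to\omega^{\oplus r}\to K^\vee\to0.$$
Modulo a minimal reduction of $\m$, both $K$ and $K^\vee$ are killed by $\m$. So each has $e(r-1)$ generators and no free summand, and the same holds modulo part of a minimal reduction.

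Recall that $\Ext^1(M,N)=H^2_\m(\Hom(M,N))$ for MCM modules $M$ and $N$, since $d\geq3$. For $M$ nonfree and indecomposable, $\Ext^1(M,\tau M)$ is Matlis dual to $\sEnd(M)$. If $d=3$ and $M^*$ is MCM, then $\tau M=(\Omega M^*)^\vee$. Finally, $\sEnd(\omega^{\pm1})=R/\tr\omega$.

\begin{prop}\label{three}
If $e=3$, then $R$ has finite CM type.
\end{prop}

\begin{proof}
Let $w_1,w_2$ generate $\omega$. Then $A=\omega^{-1}\cong K$ and $B=\omega^{(2)}\cong K^\vee$ are MCM, with three generators each. We have $\Ext^1(A,A)=\Ext^1(B,B)=H^2_\m(R)=0$. Put $H=\Ext^1(B,A)$. The kernel of $(w_1^2,w_1w_2,w_2^2)\colon R^3\to B$ is $A^{\oplus2}$, so $H$ is the cokernel of
$$\Phi\colon A^{\oplus3}\to R^2,\qquad(a_1,a_2,a_3)\mapsto(w_2a_1-w_1a_2,\ w_2a_2-w_1a_3).$$
The image of $\Phi$ lies in $\m R^2$.

We claim that $\m H$ is cyclic. Let $x$ be general in $\m$, so that $\m H=xH$. Suppose $\xi,\xi'\in xH$ have the same middle term $X$, with projections $p,p'\colon X\to B$. The maps $p^*,p'^*\colon H\to\Ext^1(X,A)$ are surjective, with kernels $R\xi$ and $R\xi'$. Modulo $x$ the sequence $\xi'$ splits. With respect to this splitting $p$ has the form $(\varphi,c)$, where $\varphi\in\Hom_R(A,B)$ and $c\in R$. For $\eta\in H$ we have $\varphi^*\eta\in\Ext^1(A,A)=0$, so $p^*\eta-cp'^*\eta$ restricts to zero over $R/xR$. It therefore lies in $x\Ext^1(X,A)$. Since $p^*$ is onto and $\Ext^1(X,A)\neq0$, the element $c$ is a unit. Writing $\xi=x\eta$, we deduce from $p^*\xi=0$ that $\xi\in R\xi'+\m^2H$. So distinct lines in $\m H/\m^2H$ give nonisomorphic MCM modules, and the claim follows.

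The space $\m H/\m^2H$ is the cokernel of the map $\overline\Phi\colon(A/\m A)^3\to(\m/\m^2)^2$, between spaces of dimensions $9$ and $2(d+2)$. Hence $d=3$ and $\overline\Phi$ is injective. It follows that $\tr\omega=\m$, since otherwise the image of $\overline\Phi$ would have dimension at most $8$.

The map $(a_1,a_2)\mapsto w_2a_1-w_1a_2$ from $A^{\oplus2}$ to $\m$ is thus onto. As $6>5$, its kernel contains a pair $(a_1,a_2)$ which is nonzero modulo $\m$. If this pair were congruent to $(\lambda a,\nu a)$, then $(\lambda^2a,\lambda\nu a,\nu^2a)$ would lie in $\ker\overline\Phi$. So $a_1,a_2$ are part of a minimal generating set $a_1,a_2,a_3$ of $A$. Define $u\colon\omega\to A$ by $u(w_i)=a_i$. Taking determinants to identify the kernel, we get a nonsplit sequence
\begin{equation}\label{ar1}
0\to B\to R\oplus\omega\xrightarrow{(a_3,u)}A\to0.
\end{equation}
We have $\tau A=K^\vee=B$ and $\sEnd(A)=k$, so this is an AR sequence.

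The module $Z=\Omega A$ has rank two and determinant $\omega$, so $Z\cong Z^\vee=\tau\omega$. By \eqref{ar1}, $Z$ is the pullback of $R^2\to\omega\leftarrow B$. This gives the first of the nonsplit sequences
$$0\to Z\to R^2\oplus B\to\omega\to0,\qquad0\to R\to\omega^{\oplus2}\oplus A\to Z\to0,$$
and the second is its dual. Both are AR sequences, because $\sEnd(\omega)=k$. They show that there is an irreducible map $Z\to\tau^{-1}A$, and hence that $\tau^{-1}A=B$. By rank, the AR sequence starting at $A$ has middle term $Z$. If $\omega\to N$ is irreducible and $N\neq R$, then $\tau N$ is $R$ or $B$, so $N$ is $Z$ or $A$. Lemma~\ref{closed} now applies to $\{R,\omega,A,B,Z\}$.
\end{proof}

From now on $e\geq4$. Our main source of uncountable families will be the following lemma.

\begin{lemma}\label{orbits}
Let $A$ and $B$ be MCM modules such that $A$ has no free summand and $\Ext^1(B,A\oplus R)=0$. Then $\Aut(A)\times\Aut(B)$ has only countably many orbits on $\sHom(A,B)$.
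\end{lemma}

\begin{proof}
Fix a surjection $p\colon F\to B$ with $F$ free. For $f\colon A\to B$, the kernel $X_f$ of $(f,p)\colon A\oplus F\to B$ is MCM. By hypothesis, $X_f\to A\oplus F$ is a left approximation by sums of summands of $A\oplus R$. By Krull--Schmidt, two such approximations with the same source and target are isomorphic. So an isomorphism $X_f\to X_g$ extends to an automorphism of $A\oplus F$, and induces an automorphism $b$ of $B$. The component $a\colon A\to A$ is invertible, and $bf=ga$ in $\sHom(A,B)$.
\end{proof}

We count orbits by passing to vector bundles on a blowup, in the manner of Artin and Verdier \cite{AV}. The ring $\gr_\m R$ is CM \cite{Sa}. Choose $x=x_1$ general in $\m$, and $x_2,\ldots,x_{d-2}\in\m$, so that the initial forms of $x_1,\dots,x_{d-2}$ are a regular sequence of linear forms. For $j=2,3$, let $R_j=R/(x_1,\ldots,x_{d-j})$, and let $Y_j$ be the blowup of its maximal ideal. Denote the exceptional divisors by $C\subset Y_2$ and $E\subset Y_3$, and put $\cO(1)=\m\cO$.

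Since $\gr_\m R_j$ is CM with $h$-vector $(1,r)$, the schemes $Y_j$ are CM and
$$H^0(Y_j,\cO(n))=\m^nR_j\ \ (n\geq0),\qquad H^1(Y_j,\cO)=0,\qquad H^2(Y_3,\cO(-1))=0.$$
For the same reason $H^0(\cO_C)=k$, $H^1(\cO_C)=0$, and $\omega_C(1)$ is globally generated.

On $Y_2$ and on $C$ the functor $H^1$ is right exact. So if $\cF$ is globally generated and $H^1(\cG)=0$, then $H^1(\cF\otimes\cG)=0$; in particular $H^1(\cF)=0$. Applying this to the kernel of a generating map shows that $H^0(\cF)\otimes H^0(\cG)\to H^0(\cF\otimes\cG)$ is onto for globally generated bundles $\cF,\cG$. For such a bundle on $Y_2$ it follows that $H^0(\cF)\otimes k=H^0(C,\cF)$. We use these facts without comment.

The {\it sheaf of} an $R_j$-module is its pullback to $Y_j$, modulo sections supported on the exceptional divisor.

\begin{lemma}\label{sheaves}
{\rm(1)} If $\m$ stably kills an $R_j$-module $M$, then its sheaf $\cM$ is locally free. If moreover $M$ has no free summand, then $M^*$ generates $\cM^*(1)$.

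{\rm(2)} Let $\cN$ be the sheaf of an $R_j$-module $N$, with $H^0(\cN)=N$. If $j=3$, assume that $H^1(\cN(-1))=0$. Let $\cK$ be the kernel of $\cO^{\mu(N)}\to\cN$. Then $H^1(\cK)=0$, and $\cK(1)$ is the sheaf of $\Omega N=H^0(\cK(1))$.
\end{lemma}

\begin{proof}
(1) We may assume that $M$ has no free summand. For $y\in\m$ write $y\cdot\id_M=\sum f_i(-)v_i$, where necessarily $f_i(M)\subseteq\m$. On the chart where $y$ generates $\cO(1)$, the $f_i/y$ and the $v_i$ are dual bases for $\cM$.

(2) The cohomology sequence gives $H^1(\cK)=0$ and $H^2(\cK(-1))=0$. So $\cK(1)$ is $0$-regular, hence globally generated. By minimality, $H^0(\cK(1))=H^0(\cK)=\Omega N$.
\end{proof}

For an MCM $R$-module $M$, put $\overline M=M\otimes R_2$, and denote its sheaf by the corresponding script letter $\cM$. By Lemmas~\ref{general}(3) and \ref{sheaves}(1), $\cM$ is a vector bundle and $\cM^*(1)$ is globally generated. Since $\overline M$ has depth two, $H^0(\cM)=\overline M$, and $\Hom(\overline M,\overline N)=H^0(\cM^*\otimes\cN)$. If $\overline M$ has no free summand, then
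$$\Hom(\overline M,R_2)=H^0(\cM^*)=H^0(\cM^*(1))\qquad\text{and}\qquad H^0(C,\cM^*)=0.$$

Suppose that $\cV$ is a bundle on $Y_2$ with $H^1(\cV)=0$, and that every map $\Omega\overline M\to H^0(\cV)$ lands in $H^0(\cV(1))$. Then Lemma~\ref{sheaves}(2) gives $\Hom(\Omega\overline M,H^0(\cV))=H^0(\cK^*\otimes\cV)$, and so
\begin{equation}\label{ext}
\Ext^1_{R_2}(\overline M,H^0(\cV))=H^1(Y_2,\cM^*\otimes\cV).
\end{equation}
This applies to $\cV=\cO$, because the syzygy of an MCM module has no free summand. Thus $\Ext^1_{R_2}(\overline M,R_2)=H^1(Y_2,\cM^*)=H^1(C,\cM^*)$.

Let $\cD$ be the sheaf of $\overline\omega$. It is a line bundle.

\begin{lemma}\label{conic}
We have $\cD|_C=\omega_C(1)$, and $\omega_C^{-1}$ embeds $C$ as a plane conic. If $d=3$, then $x$ can be chosen so that $C$ is reduced.
\end{lemma}

\begin{proof}
By duality, the dualizing sheaf of $Y_2$ has global sections $\overline\omega$. It restricts to $\omega_C(1)$, and is globally generated because $H^1(\omega_C(n))=0$ for $n\geq1$. So it equals $\cD$. In particular $C$ is Gorenstein, and $\omega_C^{-1}=\cD^{-1}(1)|_C$ is globally generated.

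The sheaf of $\overline{K^\vee}$ is $\cD^{\oplus r}/\cO$, so $(\cD^{\oplus r}/\cO)^*(1)$ is globally generated. On each component of $C$ we get $r\deg\cD\leq(r-1)\deg\cO(1)$. Hence $\omega_C^{-1}$ is ample. It has degree $2$ and three sections, and these generate its section ring. This proves the first assertion.

Let $d=3$. We show that $Y_3$ is regular at each closed point $q\in C$. Let $y\in\m$ generate $\cO(1)$ at $q$, and choose a system of parameters $y,x/y,z$ of $\cO_{Y_3,q}$. The ring $B=\cO_{Y_3,q}/(x/y,z)$ is finite over the complete ring $R$, and defines a closed subscheme of $Y_3$. Its maximal ideal $N$ is an $R$-module of depth one killed by $x$, so $\m$ stably kills $\Omega^2N$. By Lemma~\ref{sheaves}(2), used twice, the sheaf of $\Omega^2N$ is locally a second syzygy of $N$ over $\cO_{Y_3}$. By Lemma~\ref{sheaves}(1) it is locally free. So $N$, and with it $B/N$, has finite projective dimension over $\cO_{Y_3,q}$. This ring is therefore regular.

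Suppose that $E$ is not reduced. Since $E$ is CM and $C$ is a conic, near $C$ we have $E=2\Pi$ for a Cartier divisor $\Pi$ meeting $C$ in a line. The ideal of this line in $C$ is the restriction of $\cO(-\Pi)$ to the line, which is ample. It then has a nonzero section, contradicting $H^0(\cO_C)=k$.

So $E$ is reduced. Over any infinite field, a general hyperplane section of a projective scheme is regular along the regular locus of that scheme (Seidenberg's theorem; see \cite[Section 2]{GK}). We may thus choose $x$ anew so that the CM curve $C$ is reduced.
\end{proof}

\begin{lemma}\label{split}
Let $C$ be a reduced plane conic over $k$, and put $\kappa=\omega_C$. Let
$$0\to\cO^{h-1}\to\cX\to\cD\to0$$
be an exact sequence of vector bundles on $C$, with $\cD$ of rank one and $h\geq3$. Suppose that $\cX$ is globally generated, that $H^0(\cX^*)=0$, and that every map $\cO^{h-1}\to\cX\otimes\kappa$ extends to $\cX$. Then $\cX$ has a nonzero summand $\cL$ with $H^1(\cL^*)=0$.
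\end{lemma}

\begin{proof}
First let $C$ be a union of two lines. Then $\cX$ is a sum of line bundles $\cL_1,\ldots,\cL_h$ of positive total degree. One of degree $1$ will do, so suppose there is none. Then each $\cL_i\kappa$ has nonzero sections. By hypothesis,
$$\sum_j\dim\Hom(\cL_j,\cL_i\kappa)\geq(h-1)\,h^0(\cL_i\kappa).$$
The term $j=i$ vanishes. For $j\neq i$, evaluation at a general section of $\cL_j$ embeds $\Hom(\cL_j,\cL_i\kappa)$ in $H^0(\cL_i\kappa)$, so this embedding is bijective. Hence $\cL_j$ has degree zero on any line where some section of $\cL_i\kappa$ is nonzero. But as $h\geq3$, two of the bundles $\cL_i\kappa,\cL_j\kappa$ have sections which are nonzero on the same line. Then $\cL_j$ has positive degree on that line, a contradiction.

Now let $C$ be integral. We show that $H^1(\cX^*)=0$, that is, $H^0(\cX\kappa)=0$. If not, let $\cN\subseteq\cX\kappa$ be the saturation of a nonzero section. It is globally generated, since $H^1(\cO)=0$. The sheaf $\cQ=\cX/\cN\kappa^{-1}$ is torsion-free of rank $h-1$ and globally generated. Put $\deg=\chi-\rank$. Globally generated sheaves have nonnegative degree, so rank one subsheaves of $\cQ$ have degree at most $\deg\cQ<\deg\cD$. Hence $\Hom(\cD,\cQ\kappa)=0$. Also $\Hom(\cN\kappa^{-1},\cN)=0$. So the extension to $\cX$ of any map $\cO^{h-1}\to\cN$ lands in $\cN$ and factors through $\cQ$. Therefore $\dim\Hom(\cQ,\cN)\geq(h-1)h^0(\cN)$.

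Choose an embedding $\cO^{h-1}\subseteq\cQ$. The restriction map $\Hom(\cQ,\cN)\to H^0(\cN)^{h-1}$ is injective, hence bijective. So the rational coordinates of local sections of $\cQ$ multiply $\cN$ into itself. This gives $\cQ\subseteq\widetilde\cO^{h-1}$, where $\widetilde\cO$ is the normalization of $\cO$. Put $\lambda=\dim_k\widetilde\cO/\cO$. The field $H^0(\widetilde\cO)$ has degree $1+\lambda$ over $k$, so $\lambda\leq1$. The $h-1$ coordinates give $\dim\Hom(\cX,\widetilde\cO)\geq(h-1)(1+\lambda)$. As $H^0(\cX^*)=0$, this space embeds in $\Hom(\cX,\widetilde\cO/\cO)$, which has dimension $h\lambda$. Hence $h\leq1+\lambda\leq2$, a contradiction.
\end{proof}

\begin{prop}\label{vanish}
We have $\Ext^1_R(\omega,R)=0$. Moreover $\omega^{-1}$ is MCM, and $\omega^{-1}\otimes k=H^0(C,\omega_C^{-1})$.
\end{prop}

\begin{proof}
{\it The case $d=3$.} Take $C$ reduced. Let $\xi_1,\ldots,\xi_{h-1}$ minimally generate $\Ext^1(\omega,R)$, and suppose that $h\geq2$. These classes define an extension
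$$0\to R^{h-1}\to X\to\omega\to0$$
with $X$ MCM and $\Ext^1(X,R)=0$. So $X^*$ is MCM, and $\Ext^1(X^*,R)=H^2_\m(X)=0$. Since $\Ext^1(-,\omega)$ vanishes on MCM modules, we get $\Ext^1(X,X)=\Ext^1(X^*,X)=0$.

By Lemma~\ref{general}(2), the $\xi_i$ are a basis of the cokernel of $x$ on $\Ext^1(\omega,R)$. This cokernel embeds in $\Ext^1_{R_2}(\overline\omega,R_2)=H^1(Y_2,\cD^{-1})=H^1(C,\cD^{-1})$. So there is an exact sequence $0\to\cO^{h-1}\to\cX\to\cD\to0$, and $H^0(C,\cX^*)=0$. In particular, neither $\overline X$ nor $X$ has a free summand.

Let $L$ be any summand of $X$. Then Lemma~\ref{orbits} applies to the pair $(L,L^*)$. The sheaf of $\overline{L^*}$ is $\cL^*(1)$, so there is a restriction map
$$\rho\colon\Hom_R(L,L^*)\to H^0(C,\cL^*\otimes\cL^*(1)).$$
It kills the maps that factor through free modules, since $L^*(L)\subseteq\m$. Hence the image of $\rho$ meets only countably many orbits of $\Aut(\cL|_C)\times\Aut(\cL|_C)$. We contradict this.

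Suppose $h=2$, and take $L=X$. The cokernel of $\omega^{-1}\to\Hom(\overline\omega,R_2)$ is the kernel of $x$ on $\Ext^1(\omega,R)$, which has length $1$. So the image of $\omega^{-1}$ in $H^0(C,\omega_C^{-1})$ has dimension at least $2$. Each $a\in\omega^{-1}$ defines an alternating form $X\to X^*$, through $\det X=\omega$. Under the identification $\cX^*(1)|_C=\cX\otimes\omega_C^{-1}$, its image under $\rho$ is multiplication by the linear form $a|_C$. The zero scheme of $a|_C$ is an invariant of the orbit, and it determines $a|_C$ up to a scalar. So there are uncountably many orbits.

Suppose $h\geq3$. Every map $\varphi\colon\cX|_C\to\cD|_C$ lifts to $Y_2$, because $H^1(\cX^*(1)\otimes\cD)=0$. It then lifts to a map $X\to\omega$, because $\Ext^1(X,\omega)=0$. As $\Ext^1(X,R)=0$, we get $\varphi^*\xi_i=0$ in $H^1(C,\cX^*)$. By Serre duality, $\sigma\xi_i=0$ in $\Ext^1_C(\cD,\cX\otimes\omega_C)$ for all $\sigma\in H^0(C,\cX\otimes\omega_C)$. So Lemma~\ref{split} applies to $\cX|_C$.

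The maps $\End(X)\to\End(\overline X)\to\End(\cX|_C)$ are surjective, since $\Ext^1(X,X)=0$ and $H^1(\cX\otimes\cX^*(1))=0$. Lifting an idempotent, we find a summand $L$ of $X$, of rank $n>0$, with $H^0(C,\cL^*)=H^1(C,\cL^*)=0$. Thus $\deg\cL|_C=n$. We also have $H^1(C,\cL^*\otimes\cL)=0$ and $H^0(C,\cL^*\otimes\cL^*)=0$. Riemann--Roch on $C$ gives
$$\dim\End(\cL|_C)=n^2,\qquad h^1(\cL^*\otimes\cL^*)=n^2,\qquad h^0(\cL^*\otimes\cL^*(1))\geq(e-1)n^2.$$
On $Y_2$ we have $H^1(\cL^*)=0$ and $H^1(\cL^*\otimes\cL^*(1))=0$. So \eqref{ext}, with $\cV=\cL^*$, shows that $\Ext^1_{R_2}(\overline L,\overline{L^*})$ has length $n^2$.

This number bounds the length of the cokernel of $x$ on $\Ext^1(L,L^*)$, and so also that of the kernel. The kernel is the cokernel of $\Hom(L,L^*)\to\Hom(\overline L,\overline{L^*})$. The last module maps onto the target of $\rho$. Hence the image of $\rho$ has dimension at least $(e-2)n^2\geq2n^2$. The orbits have dimension at most $2n^2-1$, so countably many cannot cover it.

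{\it The case $d\geq4$.} Now $\m$ stably kills $\omega_3=\omega\otimes R_3$ and $K^\vee\otimes R_3$. In particular the trace ideal of $\omega_3$ is $\m R_3$, and the sheaf $\cD_3$ of $\omega_3$ is invertible. Let $T$ be the image of $\Hom(\omega_3,R_3)$ in $H^0(E,\cD_3^{-1}(1))$. The generators of $\omega$ give a surjection
$$T^{\oplus r}\to H^0(E,\cO(1))=k^{e+2}.$$
By Lemma~\ref{sheaves}(1), its kernel generates the bundle $(\cD_3^{\oplus r}/\cO)^*(1)|_E$, which has rank $r-1$. So $r\dim T\geq e+2+r-1=2r+2$, and $\dim T\geq3$.

Since $H^0(C,\cD^{-1}(n))=0$ for all $n\leq0$, we have $H^0(E,\cD_3^{-1})=0$. So $T$ embeds in the three-dimensional space $H^0(C,\omega_C^{-1})=\Hom(\overline\omega,R_2)\otimes k$, and equals it. Thus $\Hom(\omega_3,R_3)\to\Hom(\overline\omega,R_2)$ is onto. This means that $x_{d-2}$ is injective on the finite length module $\Ext^1_{R_3}(\omega_3,R_3)$, which is therefore zero. By Nakayama's lemma, the same Ext module vanishes over each of the rings $R/(x_1,\dots,x_i)$ with $0\leq i\leq d-3$.

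In both cases it follows that $\omega^{-1}\otimes R_2=\Hom(\overline\omega,R_2)$, which gives the remaining assertions.
\end{proof}

\begin{prop}\label{four}
If $e\geq4$, then $R$ has finite CM type.
\end{prop}

\begin{proof}
The module $\omega^{(2)}=(\omega^{-1})^\vee$ is MCM, and $\Ext^1(\omega,\omega^{(2)})=H^2_\m(\omega)=0$. By Lemma~\ref{orbits} and Proposition~\ref{vanish}, the module
$$\sHom(\omega^{(2)},\omega)=\omega^{-1}/\omega\,\omega^{(-2)}$$
is cyclic. (It is zero if $\omega^{(2)}$ is free.) So the images of the maps $u\colon\omega\to\omega^{-1}$ span a subspace of dimension at least $2$ in $H^0(C,\omega_C^{-1})$.

Each such $u$ restricts to a section of the line bundle $\omega_C^{-1}\otimes\cD^{-1}$ on $C$, which has degree $4-e\leq0$. If this bundle had negative degree on a component, the span would consist of linear forms vanishing on that component, and would have dimension at most $1$. So $e=4$ and the bundle has degree zero on every component. It is trivial, because $H^1(\cO_C)=0$. Hence some $u$ is surjective modulo $\m$, and $\omega\cong\omega^{-1}$.

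This isomorphism makes $S=R\oplus\omega$ a commutative $\mathbb Z/2$-graded CM local ring, with even part $R$. Let $\n$ be its maximal ideal. The ring $S/\omega S=R/\tr\omega$ is Artinian and $\omega$ has three generators, so $d=3$. The trace ideal of $\overline\omega$ is $\m R_2$, and $\omega^{-1}$ maps onto $\Hom(\overline\omega,R_2)$. Therefore $\m=\tr\omega+xR$.

Suppose that $\tr\omega\neq\m$. Then $\n$ is minimally generated by three odd elements and the even element $x$. So $S=Q/(f)$ for a graded regular local ring $Q$ of dimension $4$, and $f$ is even because $S/\omega S$ is Artinian. Put $G=\Omega^4_Sk$. The minimal resolution of $k$ is the Koszul complex with one even divided power variable adjoined. So $G/\n G$ has even and odd parts of dimension $4$ each. By periodicity $\sEnd_S(G)\cong\Ext^4_S(k,k)$, so its even part has dimension $4$.

The graded automorphisms of $G$ act on $G/\n G$ through this even part, and scalars fix all subspaces. They therefore have uncountably many orbits on the four-dimensional Grassmannian of planes in the odd part of $G/\n G$. We obtain uncountably many graded submodules $N\subset G$ with $G/N$ an odd vector space of dimension $2$. They are pairwise nonisomorphic, since $G=N^{**}$.

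Put $V=\Omega_SN$. It has depth two, and $H^2_\n(V)=G/N$ is odd. So the even part $V_0$ is an MCM $R$-module. Now $V_0$ determines $V$, which is the reflexive hull of $S\otimes_RV_0$. Also $V$ determines $N$ up to free summands, because $\Ext^1_S(N,S)=0$. By Krull--Schmidt, there are uncountably many modules $V_0$, a contradiction.

Thus $\tr\omega=\m$. The module $K$ has rank two and determinant $\omega^{-1}\cong\omega$, so $K\cong K^\vee=\tau\omega$. As $\sEnd(\omega)=k$, the sequence $0\to K\to R^3\to\omega\to0$ and its dual $0\to R\to\omega^{\oplus3}\to K\to0$ are AR sequences. If $\omega\to N$ is irreducible and $N\neq R$, then $\tau N=R$, so $N=K$. Lemma~\ref{closed} applies to $\{R,\omega,K\}$.
\end{proof}

Propositions~\ref{periodic}, \ref{three} and \ref{four} cover all cases, and complete the proof of Theorem~\ref{isolated}.

\end{document}
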